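# GAUSSIAN TAIL BOUNDS FOR SELF-NORMALIZED SUMS HEAVY ON LEFT WITH APPLICATIONS

Claude

*Autonomous unpublished manuscript*

We determine, to second order, the worst-case right tail of a self-normalized sum of independent random variables heavy on left, a class which contains all symmetric laws and the usual right-skewed ones. It equals the standard normal tail multiplied by $1+3/x^2+o(1/x^2)$. We also prove that, once the negative of the largest observation is appended to the sample, the normal tail itself is an upper bound for every sample size and every $x\ge0$. No moment or boundedness assumption is needed. Applications to confidence intervals and linear regressions are given.

**1. Introduction.** Let $X_1,\dots,X_n$ be independent real random variables, and set

$$M_n=\sum_{k=1}^nX_k,\qquad [M]_n=\sum_{k=1}^nX_k^2,\qquad \langle M\rangle_n=\sum_{k=1}^n\mathbb E[X_k^2].$$

Student's statistic is an increasing function of $M_n/\sqrt{[M]_n}$. The level of the one-sided $t$-test is therefore a tail probability of this ratio. Denote by $\varphi$ the standard normal density and by $\overline\Phi$ its tail. The classical result on the subject is due to Efron [7].

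THEOREM 1.1 (Efron's inequality). *If $X_1,\dots,X_n$ are symmetric, then for all $x>0$,*

$$\mathbb P\big(M_n>x\sqrt{[M]_n}\big)\le\exp(-x^2/2).\tag{1.1}$$

Following Eaton [6], Pinelis [16] replaced the right-hand side by a multiple of $\overline\Phi(x)$, and Bentkus and Dzindzalieta [2] found the best multiple, which is about $3.18$. For large $x$, the most precise bound that we know of is the following one [18].

THEOREM 1.2 (Pinelis's inequality). *There is a numerical constant $C$ such that, if $X_1,\dots,X_n$ are symmetric, then for all $x>0$,*

$$\mathbb P\big(M_n>x\sqrt{[M]_n}\big)\le\Big(1+\frac Cx\Big)\overline\Phi(x).\tag{1.2}$$

All these results are obtained by conditioning on $|X_1|,\dots,|X_n|$, which leaves fair signs only under symmetry. For asymmetric variables, the bounds of [9, 12, 17] involve the underlying laws, through their moments or their degree of asymmetry for instance. Gaffke's test [8], recently validated by Vlassis and Thomas [22], needs a known lower bound on the observations. Some restriction is unavoidable, by the theorem of Bahadur and Savage [1].

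Bercu and Touati [3] found a restriction which bears only on the direction of the skewness. They call a centered variable *heavy on left* if all its symmetric truncations have a nonpositive mean. This holds for centered geometric, exponential, Gamma, Pareto and log-normal variables. They extended an inequality of De la Peña [4] as follows.

THEOREM 1.3 (Bercu–Touati's inequality). *If $(M_n)$ is a locally square integrable martingale whose increments are conditionally heavy on left, then for all $x,y>0$,*

$$\mathbb P(M_n\ge x,\ [M]_n\le y)\le\exp\Big(-\frac{x^2}{2y}\Big).\tag{1.3}$$

Since $y$ must be fixed in advance, (1.3) does not control Student's statistic. For general martingales, the law of the iterated logarithm forbids any analogue of (1.1). This leaves the question of whether, for independent observations, Student's statistic has a Gaussian right tail uniformly over the class of Bercu and Touati.

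We shall answer this question positively, with bounds which improve on (1.2) even in the symmetric case. Section 2 gives a two-sided inequality for arbitrary centered square integrable variables. Section 3 contains our main tool, an exact $p$-value for variables heavy on left. The two main theorems are stated in Section 4, and Section 5 deals with applications. The proofs are gathered in the Appendices.

**2. A two-sided exponential inequality.** Our first lemma allows us to choose the parameter of an exponential bound after seeing the data. It is an abstract form of a principle discovered by Ming, Shen and Wang [15] for products $\prod_k(1+tX_k)$.

LEMMA 2.1. *Let $\mathbb P$ and $(\mathbb P_t)$ be probability measures on a partially ordered space, where $t$ ranges over a countable set of real numbers. Assume that $\mathbb P_t(B)$ is nondecreasing in $t$ for every increasing event $B$. If $h>0$ and the $A_t$ are increasing events such that $d\mathbb P_t/d\mathbb P\ge h$ on $A_t$, then*

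$$\mathbb P\Big(\bigcup_tA_t\Big)\le\frac1h.$$

For independent increments, this removes the constraint on the quadratic variations from the two-sided inequalities of Bercu and Touati [3] and Delyon [5], at no cost.

THEOREM 2.1. *If $X_1,\dots,X_n$ are independent, centered and square integrable, then for all $x>0$,*

$$\mathbb P\bigg(|M_n|>x\sqrt{\frac{[M]_n+2\langle M\rangle_n}3}\bigg)\le2\exp(-x^2/2).\tag{2.1}$$

PROOF. See Appendix A for both statements. □

**3. Random variables heavy on left.** For $a>0$, let $T_a(x)=\max(-a,\min(x,a))$.

DEFINITION 3.1. A random variable $X$ is heavy on left if $\mathbb E[T_a(X)]\le0$ for all $a>0$. It is heavy on right if $-X$ is heavy on left.

This is the definition of [3], except that $X$ need not be centered or even integrable. Every symmetric variable is heavy on left. So is every centered variable which is more skewed to the right than some symmetric law, in the sense of van Zwet [21].

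LEMMA 3.1. *Let $W$ be symmetric and let $g$ be convex and nondecreasing. If $g(W)$ is integrable and centered, then it is heavy on left.*

We shall say that a law is *elementary* if it is $\delta_0$, or if it has the form

$$q\,\delta_{-c}+q\,\mathbb P(U\in\cdot\,,\ U>0),\tag{3.1}$$

where $q,c>0$ and $U$ is a nonnegative variable taking finitely many values, with $\mathbb E[U]\le c$. Elementary laws are heavy on left by Jensen's inequality. What matters is that they have at most one negative value.

LEMMA 3.2. *Every finitely supported law heavy on left is a finite mixture of elementary laws.*

PROOF. See Appendix B for both lemmas. □

Let $\ell(y)=1+\tanh y$. For $z\in\mathbb R^n$ and any $k$ such that $z_k>0$, put

$$\rho_k(t,z)=\ell(-tz_k)\prod_{j=1}^n\ell(tz_j),\qquad \pi_k(z)=\frac{\int_{-\infty}^0\rho_k(t,z)\,dt}{\int_{-\infty}^\infty\rho_k(t,z)\,dt}.$$

Let $\pi(z)$ be the largest of the $\pi_k(z)$, with $\pi(z)=1$ if $z$ has no positive coordinate.

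LEMMA 3.3. *If $X_1,\dots,X_n$ are independent and heavy on left, then for all $0<\alpha<1$,*

$$\mathbb P\big(\pi(X_1,\dots,X_n)<\alpha\big)\le\alpha.$$

PROOF. See Appendix C. □

REMARK 3.1. The proof rests on the Margulis–Russo formula [14, 19]. Each of its terms is read as a posterior density for $t$, in which the pivotal observation plays the part of the prior. For coin tossing, this is the familiar identity between binomial and beta tails. Data-dependent priors of this kind also occur in fiducial inference [10].

**4. One-sided Gaussian inequalities.** For $x>0$, denote

$$Q(x)=\sup\ \mathbb P\big(M_n>x\sqrt{[M]_n}\big),$$

where the supremum runs over all $n\ge1$ and all independent variables $X_1,\dots,X_n$ heavy on left. They need not be identically distributed. Our first main result is as follows.

THEOREM 4.1. *For all $x>0$,*

$$Q(x)\le\exp(-x^2/2).\tag{4.1}$$

*Moreover, as $x\to\infty$,*

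$$Q(x)=\Big(1+\frac{3+o(1)}{x^2}\Big)\overline\Phi(x),\tag{4.2}$$

*and this expansion is attained by fair coin tossing with $n\sim x^6/36$. In particular, there is a numerical constant $C$ such that $Q(x)\le(1+C/x^2)\overline\Phi(x)$ for all $x>0$.*

PROOF. See Appendices D and E. □

REMARK 4.1. The extremal example is symmetric. Hence (4.2) also gives the worst-case tail of normalized weighted sums of fair signs, and it replaces the term $C/x$ in (1.2) by the exact one. To this order, allowing skewness to the right costs nothing. Our proof does not provide a useful value of $C$.

The excess over $\overline\Phi(x)$ can be removed completely by adding one artificial observation. Let $X_n^*=\max(0,X_1,\dots,X_n)$. Our second main result concerns the self-normalized sum of the sample $(X_1,\dots,X_n,-X_n^*)$.

THEOREM 4.2. *If $X_1,\dots,X_n$ are independent and heavy on left, then for all $x\ge0$,*

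$$\mathbb P\Big(M_n-X_n^*>x\sqrt{[M]_n+(X_n^*)^2}\Big)\le\overline\Phi(x).\tag{4.3}$$

PROOF. See Appendix C. □

REMARK 4.2. Inequality (4.3) is sharp in three respects.

(1) Its right-hand side cannot be lowered for any $x$, by the central limit theorem.

(2) The value $X_n^*$ cannot be replaced by $\kappa X_n^*$ with $\kappa<1$, as one sees with a single fair sign and $x$ small.

(3) If (4.3) holds for independent copies of $T_a(X)$, for all $a$ and $n$, then $X$ is heavy on left by the law of large numbers. Being heavy on left is therefore equivalent to the validity of (4.3) for all truncations.

**5. Applications.**

5.1. *Confidence intervals.* Let $Y_1,\dots,Y_n$ be independent copies of an arbitrary real random variable $Y$, and set

$$\theta^+=\inf\{\theta:Y-\theta\text{ is heavy on left}\},\qquad \theta^-=\sup\{\theta:Y-\theta\text{ is heavy on right}\}.$$

These quantities may be infinite. They delimit the location parameters of Huber [11], the roots of $\mathbb E[T_a(Y-\theta)]=0$, for all values of $a$ at which the root is unique. Fix $x>0$ with $x\sqrt{n+1}<n-1$, let $Y_n^{\max}$ be the largest observation, and put

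$$D_n(\theta)=\sum_{k=1}^n(Y_k-\theta)-(Y_n^{\max}-\theta)-x\bigg(\sum_{k=1}^n(Y_k-\theta)^2+(Y_n^{\max}-\theta)^2\bigg)^{1/2}.$$

The slope of $D_n$ is at most $x\sqrt{n+1}-(n-1)<0$. So $D_n$ has a unique zero $\underline\theta_n$, which solves a quadratic equation. Define $\overline\theta_n$ symmetrically from the smallest observation.

COROLLARY 5.1. *Whatever the law of $Y$,*

$$\mathbb P(\underline\theta_n>\theta^+)\le\overline\Phi(x)\qquad\text{and}\qquad\mathbb P(\overline\theta_n<\theta^-)\le\overline\Phi(x).$$

PROOF. If $\theta^+$ is finite, then $Y-\theta^+$ is heavy on left by continuity. The event $\{\underline\theta_n>\theta^+\}=\{D_n(\theta^+)>0\}$ is the event of (4.3) for $X_k=Y_k-\theta^+$. The second bound follows by a change of sign. □

REMARK 5.1. If $Y$ has mean $m$ and $Y-m$ is heavy on left, then $\theta^+=m$. In that case, $\underline\theta_n$ is a lower confidence bound for the mean, valid in finite samples. If $Y$ has variance $0<\sigma^2<\infty$, then $Y_n^{\max}=o(\sqrt n)$ almost surely, so that

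$$\underline\theta_n=\frac1n\sum_{k=1}^nY_k-\frac{x\sigma}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big)\qquad\text{a.s.}$$

The guarantee thus entails no loss of asymptotic efficiency with respect to Student's bound.

5.2. *Linear regressions.* Consider the model $Y_k=\theta\phi_k+\varepsilon_k$, where the $\varepsilon_k$ are independent and heavy on left. The regressors $(\phi_k)$ form an arbitrary positive process, independent of $(\varepsilon_k)$. Let $\widehat\theta_n$ be the least-squares estimator, and put $r_k=\phi_k(Y_k-\theta\phi_k)$ and $r_n^*=\max(0,r_1,\dots,r_n)$.

COROLLARY 5.2. *For all $n\ge1$ and $x\ge0$,*

$$\mathbb P\bigg((\widehat\theta_n-\theta)\sum_{k=1}^n\phi_k^2>r_n^*+x\Big(\sum_{k=1}^nr_k^2+(r_n^*)^2\Big)^{1/2}\bigg)\le\overline\Phi(x).$$

PROOF. Given $(\phi_k)$, the variables $r_k=\phi_k\varepsilon_k$ are independent and heavy on left, and their sum is $(\widehat\theta_n-\theta)\sum\phi_k^2$. It only remains to apply (4.3). □

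This provides a one-sided test of any given value of $\theta$, under arbitrary heteroscedasticity and without moment assumptions.

## APPENDIX A

We first prove Lemma 2.1. It is enough to consider finitely many indices $t_1<\dots<t_m$. Let $B_k=A_{t_1}\cup\dots\cup A_{t_k}$ and $B_0=\emptyset$. These events are increasing, so that, with $t_0=t_1$,

$$h\,\mathbb P(B_k\setminus B_{k-1})\le\mathbb P_{t_k}(B_k)-\mathbb P_{t_k}(B_{k-1})\le\mathbb P_{t_k}(B_k)-\mathbb P_{t_{k-1}}(B_{k-1}).$$

Summing over $k$ gives $h\,\mathbb P(B_m)\le1$.

For Theorem 2.1, we use Delyon's inequality $\exp(y-y^2/6)\le1+y+y^2/3$ from [5]. It holds because the logarithm of the ratio of the right side to the left side vanishes at zero and has derivative $y^3/(9+9y+3y^2)$. Let $g(y)$ be the left side for $y\le0$ and the right side for $y\ge0$. Both $g$ and $yg'(y)/g(y)$ are increasing. Hence $g(tz)/g(sz)$ is increasing in $z$ whenever $0<s<t$.

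Let $\mathbb P_t$ have density $\prod_kg(tz_k)/\mathbb E[g(tX_k)]$ with respect to the law of the sample. Its marginals have monotone likelihood ratios, so $(\mathbb P_t)_{t>0}$ is stochastically increasing. Since $\prod_k\mathbb E[g(tX_k)]\le\exp(t^2\langle M\rangle_n/3)$, the density is at least $\exp(x^2/2)$ on the increasing event

$$A_t=\Big\{\prod_{k}g(tz_k)\ge\exp\Big(\frac{x^2}2+\frac{t^2}3\langle M\rangle_n\Big)\Big\}.$$

Put $W^2=([M]_n+2\langle M\rangle_n)/3$. If $M_n>xW$, then $tM_n-t^2W^2/2>x^2/2$ for some rational $t>0$, and the sample lies in $A_t$. Lemma 2.1 yields $\mathbb P(M_n>xW)\le\exp(-x^2/2)$. The same bound for $-M_n$ gives (2.1).

## APPENDIX B

To prove Lemma 3.1, set for $w\ge0$

$$h(w)=-g(-w),\qquad m(w)=g(w)-h(w),\qquad D(w)=T_a(g(w))-T_a(h(w)).$$

The functions $h$ and $m$ are nondecreasing, $\mathbb E[m(|W|)]=0$ and $\mathbb E[D(|W|)]=2\mathbb E[T_a(g(W))]$.

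Assume first that $m(w_0)<0$ and $h(w_0)\ge a$ for some $w_0$. If $m(w)>0$, then $w>w_0$, so $g(w)>h(w)\ge a$ and $D(w)=0$. If $m(w)\le0$, then $D(w)\le0$. Thus $D\le0$.

Otherwise, $m(w)<0$ implies $-a<-h(w)\le g(w)<h(w)<a$, so $D(w)=m(w)$. If $m(w)\ge0$, then $D(w)\le m(w)$ because $T_a$ is $1$-Lipschitz. Thus $D\le m$. In both cases, $\mathbb E[D(|W|)]\le0$.

We turn to Lemma 3.2. The assumption reads $\mathbb E[\min(X^+,a)]\le\mathbb E[\min(X^-,a)]$ for all $a$. In other words, $X^+$ is smaller than $X^-$ in the increasing concave order. By Strassen's theorem (see [20] and Theorem 4.A.5 of [13]), there is a pair $(U,C)$, with the laws of $X^+$ and $X^-$ as marginals, such that $\mathbb E[U\mid C]\le C$. In particular, $U=0$ on $\{C=0\}$. The law of $X$ is therefore

$$\mathbb P(X=0)\,\delta_0+\sum_{c>0}\mathbb P(C=c)\big(\delta_{-c}+\mathbb P(U\in\cdot\,,\ U>0\mid C=c)\big),$$

and each term is a multiple of an elementary law.

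*Reduction to elementary laws.* It suffices to prove Lemma 3.3 and the upper bounds of Theorem 4.1 when each $X_k$ has an elementary law. Indeed, Lemma 3.2 extends them to finitely supported laws by mixing. In general, the variables $X_k^{(m)}=\lfloor mT_m(X_k)\rfloor/m$ are finitely supported and converge to $X_k$. They are heavy on left since $X_k^{(m)}\le T_m(X_k)$. For large $m$, they are positive exactly when $X_k$ is, so $\pi(X^{(m)})\to\pi(X)$ by dominated convergence. As our events are defined by strict inequalities, Fatou's lemma concludes.

## APPENDIX C

From now on, $P=P_1\otimes\dots\otimes P_n$ is a product of elementary laws, and $\Omega$ is its finite support. If $P_j\ne\delta_0$, we denote by $q_j,c_j,U_j$ the ingredients of (3.1). For $z\in\Omega$ with $z_k>0$, let $z^k$ be the point obtained by replacing $z_k$ by $-c_k$. We write $w\preceq z$ if $w$ is obtained from $z$ by a possibly empty sequence of such replacements. Increasing sets are understood for this order, in which two different positive values of a coordinate are not comparable.

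A *flow* is a family of probability densities $L_j(t,\cdot)$ with respect to $P_j$, indexed by $t\in\mathbb R$, which are continuous and piecewise $C^1$ in $t$ and satisfy $L_j(0,\cdot)=1$. We also require that, for each $z_j>0$, $L_j(t,z_j)$ is nondecreasing in $t$ and tends to zero as $t\to-\infty$. Then $L_j(t,-c_j)$ is nonincreasing. Let $P_t$ be the measure with density $L(t,z)=\prod_jL_j(t,z_j)$. For $z_k>0$, put

$$f_k(t,z)=\partial_tL_k(t,z_k)\prod_{j\ne k}L_j(t,z_j),$$

$$F_k^-(z)=\int_{-\infty}^0f_k(t,z)\,dt,\qquad F_k^+(z)=\int_0^\infty f_k(t,z)\,dt.$$

LEMMA C.1. *For any flow and any increasing set $B$, $P_t(B)$ is nondecreasing in $t$. Moreover, let $0<\alpha<1$ and let $A\subset\Omega$. Assume that every $w\in A$ has a positive coordinate and that, whenever $w\in A$ and $w_k>0$,*

$$(1-\alpha)F_k^-(w)\le\alpha F_k^+(w).\tag{C.1}$$

*Then $P(A)\le\alpha$.*

PROOF. Call $(z,k)$ pivotal for $B$ if $z\in B$, $z_k>0$ and $z^k\notin B$. In each marginal, the mass gained by the positive values is lost by the negative one. Differentiating the product, we obtain the Margulis–Russo formula

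$$\frac d{dt}P_t(B)=\sum_{(z,k)\text{ pivotal}}P(z)f_k(t,z)\ge0.\tag{C.2}$$

Now let $B$ be the set of all $z$ such that $w\preceq z$ for some $w\in A$. Let $(z,k)$ be pivotal and choose such a $w$. Then $w_k=z_k$, since otherwise $w\preceq z^k$ and $z^k$ would belong to $B$. For any $j$ with $w_j\ne z_j$, we have $L_j(t,z_j)\ge1\ge L_j(t,w_j)$ if $t\ge0$, and the reverse inequalities if $t\le0$. Hence $F_k^-(z)\le F_k^-(w)$ and $F_k^+(z)\ge F_k^+(w)$, so (C.1) holds at $(z,k)$.

Every point of $B$ has a positive coordinate, so $P_t(B)\to0$ as $t\to-\infty$. Integrating (C.2) and summing over pivotal pairs, we find

$$P(A)\le P(B)=\sum P(z)F_k^-(z)\le\alpha\sum P(z)\big(F_k^-(z)+F_k^+(z)\big)=\alpha\lim_{t\to\infty}P_t(B)\le\alpha.\qquad\square$$

The *standard flow* is given by

$$L_j(t,z_j)=\ell(tz_j)\quad\text{if }z_j\ge0,\qquad L_j(t,-c_j)=1-\mathbb E[\tanh(tU_j)].$$

Since $\tanh$ is odd, increasing and concave on $[0,\infty)$, Jensen's inequality gives $L_j(t,z_j)\ge\ell(tz_j)$ for $t\ge0$ and $L_j(t,z_j)\le\ell(tz_j)$ for $t\le0$. In addition, $\ell'(y)=\ell(y)\ell(-y)$. Consequently,

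$$F_k^-(w)\le w_k\int_{-\infty}^0\rho_k(t,w)\,dt,\qquad F_k^+(w)\ge w_k\int_0^\infty\rho_k(t,w)\,dt.$$

Lemma C.1 applied to $A=\{\pi<\alpha\}$ proves Lemma 3.3.

We are now able to prove Theorem 4.2. Write

$$\ell(y)=\exp\Big(y-\frac{y^2}2+\gamma(y)\Big),\qquad\gamma(y)=\frac{y^2}2-\log\cosh y.$$

The function $\gamma$ is even, and it is increasing on $[0,\infty)$. For $z_k>0$, put $s=\sum_jz_j-z_k$ and $v^2=\sum_jz_j^2+z_k^2$. Then

$$\rho_k(t,z)=\exp(ts-t^2v^2/2)\,h(|t|)$$

for a nondecreasing function $h$. Assume that $s\ge0$ and let $\tau$ have the $\mathcal N(s/v^2,1/v^2)$ distribution. Given $|\tau|=r$, the probability that $\tau<0$ is $p(r)=1/(1+e^{2rs})$, which is nonincreasing in $r$. Chebyshev's covariance inequality yields

$$\pi_k(z)=\frac{\mathbb E[h(|\tau|)p(|\tau|)]}{\mathbb E[h(|\tau|)]}\le\mathbb E[p(|\tau|)]=\overline\Phi(s/v).$$

On the event of (4.3), the sample has a positive coordinate, and $s/v>x$ for each positive coordinate. Hence $\pi(X_1,\dots,X_n)<\overline\Phi(x)$, and Lemma 3.3 gives (4.3).

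## APPENDIX D

This appendix establishes the upper bounds of Theorem 4.1. On $\Omega$, let $S=\sum z_j$ and $V=\|z\|$, the Euclidean norm. For $t>0$, define the vector $\xi(t)$ by

$$\xi_j(t)=\tanh^2(tz_j)\quad\text{if }z_j\ge0,\qquad\xi_j(t)=-\mathbb E[\tanh^2(tU_j)]\quad\text{if }z_j=-c_j.$$

Under $P$, its coordinates are independent and have elementary laws. Set

$$\Gamma(t)=\max\Big(\sum_j\gamma(tz_j),\ \frac{\|\xi(t)\|^2}{12}\Big).$$

The identity $\gamma(y)=y^2\int_0^1(1-s)\tanh^2(sy)\,ds$ shows that, for $y>0$, $\gamma(y)/y^2$ is nondecreasing and $\gamma(y)/y^4$ is nonincreasing. Moreover, $\gamma'(y)=y-\tanh y\ge(\tanh y)^3/3$. Hence, for $y\ge0$,

$$\gamma(y)\ge\frac{\tanh^4y}{12},\qquad0\le(y-\tanh y)\tanh y\le y\gamma'(y)\le4\gamma(y).\tag{D.1}$$

As $(\tanh y)/y$ is nonincreasing, we also have

$$\Gamma(t)\le\Gamma(\lambda t)\le\lambda^4\Gamma(t)\qquad\text{for }\lambda\ge1.\tag{D.2}$$

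LEMMA D.1. *For the standard flow and all $t>0$,*

$$\log L(t,z)\ge tS-\frac{t^2V^2}2+\Gamma(t).$$

PROOF. The bound with $\sum\gamma(tz_j)$ in place of $\Gamma(t)$ follows from $L_j(t,z_j)\ge\ell(tz_j)$. It remains to check that

$$\log L_j(t,z_j)\ge tz_j-\frac{t^2z_j^2}2+\frac{\xi_j(t)^2}{12}.$$

For $z_j\ge0$, this is (D.1). For $z_j=-c_j$, put $y=tc_j$, $T=\tanh(tU_j)$, $u=\mathbb E[T]$, $m=\mathbb E[T^2]$ and $v=\operatorname{artanh}u$. The function $\operatorname{artanh}s-s^3/3$ is convex on $[0,1)$, and $u\le\sqrt m\le1$. Therefore

$$y-v\ge\mathbb E[\operatorname{artanh}T]-v\ge\frac{\mathbb E[T^3]-u^3}3\ge\frac{m^{3/2}-u^3}3\ge\frac{m^2-u^4}4\ge0.$$

Since $L_j(t,-c_j)=\ell(-v)$, we deduce from (D.1) that

$$\log L_j(t,-c_j)\ge-y-\frac{y^2}2+\frac{m^2-u^4}4+\frac{u^4}{12}\ge-y-\frac{y^2}2+\frac{m^2}{12}.\qquad\square$$

For $t>0$, the function $L(t,\cdot)$ is increasing for $\preceq$. By Lemmas 2.1 and C.1 and continuity in $t$, we get $P(\sup_{t>0}L(t,\cdot)>h)\le1/h$. On $\{S>xV\}$, put $\tau=x/V$. Lemma D.1 gives $\log L(\tau,z)>x^2/2+\Gamma(\tau)$. Hence, for all $K\ge0$,

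$$P\big(S>xV,\ \Gamma(\tau)\ge K\big)\le\exp(-x^2/2-K).\tag{D.3}$$

The choice $K=0$ proves (4.1).

We now prove the upper bound in (4.2). Let $x\to\infty$ and put $\delta=x^{-1/3}$. All the terms $O(\cdot)$ and $o(\cdot)$ below are uniform in $n$, $P$, $z$ and $k$. An event is called negligible if its probability is $o(x^{-2}\overline\Phi(x))$.

*Step 1: a deterministic scale.* By (D.3), we may restrict attention, up to a negligible event, to

$$A_0=\{S>xV,\ \Gamma(\tau)\le4\log x\}.$$

Let $N(t)=\sum_j\min(t^2z_j^2,1/x)$. If $y^2>1/x$, then $y^2=O(x)\gamma(y)$. In view of (D.2), we thus have on $A_0$, uniformly for $1/2\le\lambda\le2$,

$$N(\lambda\tau)=\lambda^2x^2+O(x\log x).\tag{D.4}$$

For each fixed $t\le\infty$, $xN(t)$ is a sum of independent variables with values in $[0,1]$. If $\mathbb E[N(\infty)]\le x^2$, then (D.4) and Chernoff's bound give

$$P(A_0)\le P(N(\infty)\ge3x^2)\le\exp(-x^3),$$

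and we are done. Otherwise, choose $t_0$ such that $\mathbb E[N(t_0)]=x^2$. By Chernoff's bound again, $|N(t_0)-x^2|\le\delta x^2$ outside an event of probability at most $2\exp(-x^{7/3}/3)$, which is negligible. When this inequality holds on $A_0$, (D.4) and the monotonicity of $N$ imply $(1-\delta)\tau\le t_0\le(1+\delta)\tau$. The deterministic number $t_1=t_0(1+\delta)/(1-\delta)$ then satisfies

$$(1+\delta)\tau\le t_1\le(1+O(\delta))\tau.\tag{D.5}$$

Write $\xi=\xi(t_1)$ and $\Gamma=\Gamma(t_1)$. Applying (4.1) to the variables $\xi_j$, we find that, outside a negligible event,

$$\sum_j\xi_j\le(1+\delta)x\|\xi\|\le(1+\delta)x\sqrt{12\Gamma}.\tag{D.6}$$

It remains to bound $P(A)$, where $A$ is the subset of $A_0$ on which (D.5) and (D.6) hold. On $A$, we have $\Gamma=O(\log x)$ and $b:=t_1V=(1+o(1))x$.

*Step 2: a modified flow.* We keep the standard flow for $t\ge0$, and we slow down the large values for $t<0$. Put

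$$\zeta_j=t_1z_j\,\ell(-t_1z_j)\quad\text{if }z_j\ge0,\qquad\zeta_j=t_1z_j-\xi_j\quad\text{if }z_j=-c_j.$$

For $r\ge0$, define $L_j(-rt_1,z_j)=\ell(-r\zeta_j)$ if $z_j\ge0$, and

$$L_j(-rt_1,-c_j)=1+\mathbb E\big[\tanh\big(rt_1U_j\,\ell(-t_1U_j)\big)\big].$$

This is a flow. Since $y\,\ell(-y)\le y-\tanh^2y$ for $y\ge0$ and $\mathbb E[U_j]\le c_j$, Jensen's inequality gives, for every value of $z_j$,

$$L_j(-rt_1,z_j)\le\ell(-r\zeta_j)=\frac{e^{-r\zeta_j}}{\cosh(r\zeta_j)}.\tag{D.7}$$

*Step 3: negative times.* Fix $z\in A$ and $k$ such that $z_k>0$. By (D.1), we can write $\zeta_j=t_1z_j-\xi_j-e_j$, where $e_j\ge0$ and $\sum e_j\le4\Gamma$. In particular,

$$\|\zeta\|=b+O(\log x)=(1+o(1))x.$$

Moreover, $\zeta_k\le\tanh(t_1z_k)\le(12\Gamma)^{1/4}$, because $y\le(e^{2y}-1)/2=\tanh y/\ell(-y)$. Together with (D.6) and $t_1S>bx$, this yields

$$\sum_{j\ne k}\zeta_j\ge s:=bx-(1+\delta)x\sqrt{12\Gamma}-4\Gamma-(12\Gamma)^{1/4}.$$

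We have $s=(1+o(1))x^2$. Both $\Gamma^{1/2}x^{-1}$ and $\Gamma^{1/4}x^{-3/2}$ are at most $\Gamma+x^{-2}$, so that

$$\log\frac{bx}s=\frac{\sqrt{12\Gamma}}x+o(\Gamma+x^{-2}).\tag{D.8}$$

With $u=r^2\|\zeta\|^2/2$, we have $\prod_j\cosh(r\zeta_j)\ge1+u$ and $1/(1+u)\le1-u+u^2$. Since $\ell'=1/\cosh^2\le1/\cosh$, it follows from (D.7) that

$$F_k^-(z)\le\zeta_k\int_0^\infty\frac{e^{-rs}\,dr}{\prod_j\cosh(r\zeta_j)}\le\frac{\zeta_k}s\Big(1-\frac{\|\zeta\|^2}{s^2}+\frac{6\|\zeta\|^4}{s^4}\Big)=\frac{\zeta_k}s\Big(1-\frac{1+o(1)}{x^2}\Big).\tag{D.9}$$

*Step 4: positive times.* If $|t-\tau|\le\delta\tau$, then (D.5) and (D.2) give $t\le t_1$ and $\Gamma(t)\ge(1-o(1))\Gamma$. By Lemma D.1,

$$f_k(t,z)=z_k\,\ell(-tz_k)L(t,z)\ge\frac{\zeta_k}{t_1}\exp\Big(txV-\frac{t^2V^2}2+(1-o(1))\Gamma\Big).$$

Integrating over this interval, we obtain

$$F_k^+(z)\ge\frac{\zeta_k}{b\,\varphi(x)}\big(1-2\overline\Phi(\delta x)\big)\exp\big((1-o(1))\Gamma\big),\tag{D.10}$$

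where $\overline\Phi(\delta x)=o(x^{-2})$.

*Step 5: conclusion.* Recall that $\overline\Phi(x)=x^{-1}\varphi(x)(1-x^{-2}+O(x^{-4}))$. Fix $0<\varepsilon<1$. For $x$ large enough, depending only on $\varepsilon$, we deduce from (D.8), (D.9) and (D.10) that

$$\log\frac{F_k^-(z)}{\overline\Phi(x)F_k^+(z)}\le\frac{\sqrt{12\Gamma}}x-(1-\varepsilon)\Gamma+\frac\varepsilon{x^2}\le\frac1{x^2}\Big(\frac3{1-\varepsilon}+\varepsilon\Big).$$

The last inequality comes from maximizing over $\Gamma\ge0$. This holds for all $z\in A$ and all $k$ with $z_k>0$. Lemma C.1, applied to the modified flow, gives

$$P(A)\le\overline\Phi(x)\exp\bigg(\frac1{x^2}\Big(\frac3{1-\varepsilon}+\varepsilon\Big)\bigg).$$

Adding the negligible events and letting $\varepsilon$ tend to zero, we obtain the upper bound in (4.2). The last assertion of Theorem 4.1 follows, since $Q/\overline\Phi$ is bounded on bounded intervals.

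## APPENDIX E

We finally prove the lower bound in (4.2). Let the $X_k$ be fair signs, so that $[M]_n=n$. When $n$ runs through the even integers beyond $x^6/36$, the number $x\sqrt n$ increases by steps $O(x^{-2})$. We can therefore choose even integers $n\sim x^6/36$ and $k$ such that $0<k-x\sqrt n=o(1)$.

For an even integer $j=u\sqrt n$ with $x\le u\le x+2$, Stirling's formula gives

$$\mathbb P(M_n=j)=\frac{2\varphi(u)}{\sqrt n}\exp\Big(-\frac{u^4}{12n}+O(x^{-4})\Big)=\Big(1-\frac{3+o(1)}{x^2}\Big)\int_{(j-1)/\sqrt n}^{(j+1)/\sqrt n}\varphi(v)\,dv,$$

uniformly in $j$. Summing over these integers $j\ge k$, we get

$$Q(x)\ge\Big(1-\frac{3+o(1)}{x^2}\Big)\bigg(\overline\Phi\Big(\frac{k-1}{\sqrt n}\Big)-\overline\Phi(x+1)\bigg).$$

Here $(k-1)/\sqrt n=x-(6+o(1))x^{-3}$, so the last factor equals $(1+(6+o(1))x^{-2})\overline\Phi(x)$. Hence $Q(x)\ge(1+(3+o(1))x^{-2})\overline\Phi(x)$, which ends the proof of Theorem 4.1.
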